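# A Compactification of the Phase Space of Multi-Centered Black Holes and the Minimal Modification Hypothesis

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### 1.1 Compactification of the Phase Space

We do two things in this paper. First we compactify the phase space of multi-centered BPS black holes by a closed orbifold. Then we compute the index of its Dirac operator.

By the work of Denef [D], the positions $x_1,\dots,x_n\in\mathbb R^3$ of the centers of such a solution of $\mathcal N=2$ supergravity satisfy
$$\sum_{j\ne i}\frac{\alpha_{ij}}{|x_i-x_j|}=c_i .\tag{1}$$
Here $\alpha$ is an antisymmetric integer matrix and the $c_i$ are real numbers with sum zero. The solutions modulo translations form a space $M$ of dimension $2n-2$. It carries an action of $SO(3)$, a closed two-form $\omega$, and a line bundle $L$ with curvature $\omega$ [BEMV1]. The number of bound states, graded by angular momentum, should be the equivariant index of the Dirac operator twisted by $L$.

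However, $M$ is usually not compact. If some of the centers can solve (1) among themselves with right side zero, they can shrink to a point. These are the *scaling solutions*. Several groups can shrink at once, and one inside another. For three centers, and for the special configurations called dipole halos, $M$ is toric and can be compactified by means of its polytope ([BEMV1], [BEMV2], [MPS1]). In general, Manschot, Pioline and Sen assumed that a compactification exists [MPS1, §1]; see also [P, §3.1]. To our knowledge none has been constructed.

The real form of the Fulton–MacPherson compactification ([FM], [AxS]) gives only a manifold with corners. We remove the corners by recording a collapsed group up to rotation as well as dilation. The size and orientation of the group then combine into one quaternion, defined up to sign, and suitably rescaled, the equations (1) are real analytic in these quaternions. Coordinates in $\mathbb R^4/\pm1$ attached to the edges of a tree are familiar as gluing parameters for instantons. In that setting Chen [C] used real blow-ups followed by blow-downs to obtain a closed orbifold on which to localize. We use this technique, but no result from gauge theory. The construction occupies §3 and §4.

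### 1.2 The Minimal Modification Hypothesis

Let $y$ be the equivariant parameter for rotations about an axis. When $M$ is compact, the fixed point formula gives the index as an explicit sum $K(y)$ over the collinear solutions of (1). When there are scaling solutions, $K(y)$ may have poles at $y=\pm1$, so something is missing. For a partition $P$ of the centers, let $K_P$ be the collinear sum for the system obtained by merging each part into one center. The following was proposed in [MPS1].

**Conjecture (Manschot–Pioline–Sen).** *The space $M$ has a compactification whose equivariant Dirac index is*
$$\sum_P K_P(y)\prod_{B\in P,\ |B|\ge2}H_B(y),$$
*where $H_B$ is independent of $c$, is invariant under $y\mapsto y^{-1}$, and vanishes at $y=\infty$.*

Since an index is a Laurent polynomial, these conditions determine the $H_B$ recursively. The index can thus be computed from collinear solutions alone. This rule, the *minimal modification hypothesis*, is part of the definition of the Coulomb branch formula ([MPS2], [MPS3]). It was proved for dipole halos in [MPS1]. Scaling contributions have also been studied by path integral methods in quiver quantum mechanics [BMP].

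We prove the conjecture for any number of distinguishable centers with arbitrary charges (Theorem 5.6). For $\alpha$ outside a proper algebraic subset we work with (1) itself. For the remaining $\alpha$ we perturb the coefficients of (1) and keep $L$ fixed, which is also how $K_P$ is defined in [MPS2] and [MPS3]. The proof identifies $H_B$ as a generating function of indices on the compactified space of shapes of scaling solutions.

We also obtain the formula for identical centers, with its Bose–Fermi factors, provided no collinear scaling solution occurs (Theorem 5.5). This holds generically for a core of distinct centers with an arbitrary halo. We make no claim about identical centers without this proviso. Nor do we treat the separate conjecture that the Coulomb branch formula computes the cohomology of quiver moduli spaces.

## 2. Background

Let $I$ be a set of $n$ centers. Let $a$ be a real antisymmetric $I\times I$ matrix, and let $\Gamma$ be the graph whose edges are the pairs $ij$ with $a_{ij}\ne0$. We assume that $\Gamma$ is connected. Let $\alpha$ be an integer antisymmetric matrix supported on $\Gamma$. We use $a$ in the equations and $\alpha$ in the line bundle, so $a=\alpha$ is the unperturbed case. Let $c\in\mathbb R^I$ have sum zero.

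The centers may be divided into *types*, in such a way that $a_{ij},\alpha_{ij},c_i$ depend only on the types of the indices. No edge joins two centers of the same type. Let $\mathfrak S$ be the group of type-preserving permutations, and order $I$ so that each type is an interval. The centers are *distinguishable* if each is its own type.

Identify $\mathbb R^3$ with $\operatorname{Im}\mathbb H$, and put $h\cdot v=hv\bar h$ for $h\in\mathbb H$. Then $\mathbb H^*/\pm1$ acts as the group of rotations and dilations. We write $\hat h=h/|h|$. The circle $\mathbb T=\{y=e^{\mathbf i\theta}\}\subset Sp(1)$ rotates about the axis $\mathbb R\mathbf i$. Put $G=Sp(1)\times\mathfrak S$.

For $B\subset I$, let $W_B$ be the space of real functions on $I$ that are supported in $B$ and have sum zero. Let $V_B=W_B\otimes\mathbb R^3$, and write $x|_B$ for the orthogonal projection of $x\in V_I$ to $V_B$. For a partition $P$ of $B$, let $W_P\subset W_B$ and $V_P\subset V_B$ consist of the functions constant on each part. Put
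$$C_P=\{x\in V_P:\ x_i\neq x_j\text{ for every edge } ij \text{ joining different parts of }P\}.$$
For parts $A,A'$, define $a_{AA'},\alpha_{AA'},c_A$ by summing over their elements, and set $c_P=(c_A)_{A\in P}$. The *merged system* is given by
$$F^P_A(x)=\sum_{A'\text{ adjacent to }A}\frac{a_{AA'}}{|x_A-x_{A'}|}.$$
We regard $F^P$ as a map $C_P\to W_P^*$ through the pairing $\sum_A\lambda_AF^P_A$. For the partition of $I$ into singletons we write $C$ and $F$. The phase space is $M=F^{-1}(c)$.

Let $\mathcal O(1)$ be the line bundle on $S^2\subset\operatorname{Im}\mathbb H$ whose fiber at $u$ is $\{h\in\mathbb H:uh=h\mathbf i\}$, with $\mathbb C$ acting on the right and $Sp(1)$ on the left. The circle acts on the fibers at $\pm\mathbf i$ by $y^{\pm1}$. In a local unit section $h$, the invariant connection is given by the real one-form $\langle\mathbf i,\bar h\,dh\rangle$. Put
$$r_{ij}=|x_i-x_j|,\qquad u_{ij}=\frac{x_j-x_i}{r_{ij}},\qquad L=\bigotimes_{i<j}u_{ij}^*\mathcal O(\alpha_{ij}).$$
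The curvature of $L$ is $\omega$, and the angular momentum is $J=\frac12\sum_{i<j}\alpha_{ij}u_{ij}$. We never need $\omega$ to be nondegenerate.

**Definition 2.1.** A *cluster* is a subset $B\subset I$ with $|B|\geq2$ that spans a connected subgraph. The following two notions are defined together, by induction on size. A partition is *admissible* if each part is a singleton or a scaling cluster. A cluster $B$ is *scaling* if $F^P$ has a zero for some admissible partition $P$ of $B$ with $|P|\ge2$.

We use three conditions.

- **(N)** None of the zeros in Definition 2.1 is collinear.
- **(W)** $c_A\ne0$ for every nonempty proper subset $A\subset I$.
- **(R)** Zero is a regular value of each $F^P$ in Definition 2.1, and $c_P$ is a regular value of $F^P$ for each admissible partition $P$ of $I$.

**Lemma 2.2.** *Fix $\Gamma$ and the types.*

1. *Suppose the centers are distinguishable. For $a$ outside a proper algebraic subset, (N) holds, and (W) and (R) hold for generic $c$.*
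2. *Call a center repeated if its type has more than one element. Suppose that no two repeated centers are adjacent and that any two unrepeated centers are adjacent. Then (N) holds for $a$ outside finitely many hyperplanes.*

**Proof.** (1) Let $P$ be a partition of a cluster with $|P|\ge2$. For fixed $x$, the linear map $a\mapsto F^P(x)$ is onto, because the cluster is connected. By the parametric form of Sard's theorem, for almost all $a$ zero is a regular value of $F^P$, both on $C_P$ and on the configurations lying on the axis. On the axis the zeros are then isolated. They are also invariant under dilation, so there are none. The exceptional set of $a$ is semialgebraic and null, so it lies in a proper algebraic subset. Sard's theorem gives the assertion about $c$.

(2) Let $z\mathbf i$ be a collinear zero of $F^P$. Pairing $F^P$ with $z$ gives $\sum_{A<A'}a_{AA'}\operatorname{sgn}(z_{A'}-z_A)=0$. If two unrepeated centers $i,j$ lie in different parts, then $a_{ij}$ has coefficient $\pm1$ in this relation. Otherwise all unrepeated centers of the cluster lie in one part $A$. Any other part is then a singleton $\{i\}$ adjacent only to $A$, and its equation is the nontrivial relation $a_{iA}=0$. q.e.d.

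For a partition $P$ of $I$, let $C_P^{\rm ax}=\{z\in W_P:z\mathbf i\in C_P\}$. Its components are convex chambers $\mathfrak c$. If the zero set of $F^P-c_P$ in $C_P^{\rm ax}$ is compact, define
$$K_P(y)=(y-y^{-1})^{1-|P|}\sum_{\mathfrak c}\deg(F^P-c_P,\mathfrak c)\;y^{\sum_{A<A'}\alpha_{AA'}\operatorname{sgn}(z_{A'}-z_A)} ,\tag{2}$$
where $z\in\mathfrak c$ and $\deg$ is the Brouwer degree. In particular $K_{\{I\}}=1$. A nondegenerate solution is counted with the sign of its Jacobian, so (2) is the collinear sum of [MPS1]. We omit their overall sign $(-1)^{|P|-1+\sum\alpha_{AA'}}$ until Remark 5.7.

We shall prove the conjecture in the following precise form.

**Conjecture 2.3.** *Let the centers be distinguishable and let $(a,c)$ be generic. Then $M$ is open and dense in a closed spin orbifold to which the rotation action and $L$ extend. The equivariant Dirac index of this orbifold is $\sum_PK_P\prod_{B\in P}H_B$, with $H_B=1$ for singletons. For $|B|\ge2$, the rational function $H_B$ depends only on the restrictions of $a$ and $\alpha$ to $B$, satisfies $H_B(y)=H_B(y^{-1})$, and vanishes at $y=\infty$.*

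## 3. Trees, Quaternionic Charts and the Smooth Structure of $\widehat C$

We enlarge the configuration space before imposing the equations. The strata are described in §3.1 and the orbifold charts in §3.2. In §3.3 we extend the equations, the line bundle and the spin structure.

### 3.1 Trees and Strata

For a cluster $B$, the *shape space* $\mathrm{Sh}_B=(V_B\setminus0)/\mathbb H^*$ is compact and metrizable. Let $\overline C$ be the closure of $C$ under the embedding
$$C\to V_I\times\prod_B\mathrm{Sh}_B,\qquad x\mapsto\big(x,([x|_B])_B\big).$$
The projection $\overline C\to V_I$ is proper. By continuity, every point $(x,(\xi_B))$ of $\overline C$ has the following property.

$(*)$ Let $z$ be either $x$ or a representative of $\xi_B$ with $B\supset A$. If $z|_A\neq0$, then $\xi_A=[z|_A]$.

A *tree* $T$ is a family of clusters, any two of which are nested or disjoint. We add a root $o$, with underlying set $I$, above all members of $T$, even if $I\in T$. The parent of $B\in T$ is denoted by $B^+$. For a vertex $B\in T\cup\{o\}$, let $P_B$ be the partition of $B$ into its children and the remaining singletons. Then
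$$W_I=\bigoplus_{B\in T\cup\{o\}}W_{P_B}$$
is an orthogonal decomposition. For a cluster $A$, let $b(A)$ be the lowest vertex containing $A$.

Take $\sigma_B\in C_{P_B}$ for each vertex, and a small $q_B\in\mathbb H$ for each $B\in T$. Define, from the bottom up,
$$z^B=\sigma_B+\sum_{A\text{ child of }B}q_A\cdot z^A,\qquad x=z^o.\tag{3}$$
For example, if $T=\{A\subset B\}$, then $x=\sigma_o+q_B\cdot(\sigma_B+q_A\cdot\sigma_A)$.

For $A$ at or below $B$, let $Q_{B,A}$ be the product of the $q$'s along the path from $B$ down to $A$, with $B$ excluded. Put $Q_A=Q_{o,A}$. Then
$$z^B|_A=Q_{B,A}\cdot z^A,\qquad x|_A=Q_A\cdot z^A.\tag{4}$$
For small $q$ we have $z^B_i\ne z^B_j$ on every edge with $b(ij)=B$. A cluster $A$ with $b(A)=B$ contains such an edge, so $z^{b(A)}|_A\ne0$. Hence
$$\varphi_T(\sigma,q)=\big(x,([z^{b(A)}|_A])_A\big)$$
is defined and continuous. When all $q_B\ne0$, it is the image of the point $x\in C$. So $\varphi_T$ takes values in $\overline C$.

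**Lemma 3.1.** *Every $w\in\overline C$ equals $\varphi_T(\sigma,0)$ for a unique tree $T$. The configuration $\sigma_o$ is unique, and each $\sigma_B$ with $B\in T$ is unique up to $\mathbb H^*$. Any sequence in $C$ converging to $w$ can eventually be written as $\varphi_T(\sigma^k,q^k)$ with $(\sigma^k,q^k)\to(\sigma,0)$.*

**Proof.** Write $w=(x,(\xi_B))$ and put $\sigma_o=x$. The children of $o$ must be the components, other than singletons, of the graph of edges with $x_i=x_j$. For each such child $B$, choose a representative $\sigma_B$ of $\xi_B$ and repeat inside $B$. This terminates, since $\sigma_B$ is not constant on $B$. By $(*)$ we have $w=\varphi_T(\sigma,0)$.

Suppose $x^k\to w$. Choose $Q^k_B\in\mathbb H^*$, with $Q_o^k=1$, such that $z^{B,k}:=(Q^k_B)^{-1}\cdot x^k|_B$ tends to $\sigma_B$. Let $\sigma_B^k$ be the $V_{P_B}$-component of $z^{B,k}$, and let $q^k_A=(Q^k_{A^+})^{-1}Q^k_A$. Then (3) holds. Moreover
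$$q_A^k\cdot z^{A,k}=z^{A^+,k}|_A\to0,\qquad z^{A,k}\to\sigma_A\ne0,$$
so $q_A^k\to0$. q.e.d.

Following [FM], we call the $\sigma_B$ with $B\in T$ the *screens* of $w$. Let $\widehat C\subset\overline C$ be the set of points none of whose screens is collinear. No condition is placed on $\sigma_o$.

### 3.2 Smoothness of $\widehat C$

The group $\mathbb H^*/\pm1$ acts freely and properly on non-collinear configurations. Given $w=\varphi_T(\sigma,0)\in\widehat C$, we can therefore choose an analytic slice $\Sigma_B\subset C_{P_B}$ through each screen, such that $(\mathbb H^*/\pm1)\times\Sigma_B\to V_{P_B}$ is an open embedding. The restriction of $\varphi_T$ to $\sigma_B\in\Sigma_B$, near $(\sigma,0)$, is a *chart centered at $w$*. The group $\{\pm1\}^T$ acts on it by changing the signs of the $q_B$.

**Proposition 3.2.** *These charts make $\widehat C$ a real analytic orbifold with an action of $G$. An element $h\in Sp(1)$ replaces $\sigma_o$ by $h\cdot\sigma_o$, replaces $q_B$ by $hq_B$ for the children $B$ of $o$, and fixes all other coordinates.*

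**Proof.** *Step 1: each chart covers a neighborhood.* The point $\varphi_T(\sigma,q)$ has tree $\{B:q_B=0\}$ and screens $z^B$. The $V_{P_B}$-component of $z^B$ is $\sigma_B$, so $z^B$ is not collinear. Thus the chart maps into $\widehat C$.

We construct a continuous inverse. Near $w$ in $\overline C$, each $\xi_B$ with $B\in T$ has a unique representative $z^B$ whose $V_{P_B}$-component $\sigma_B$ lies in $\Sigma_B$. This representative varies continuously. Put $z^o=x$, and let $\sigma_o$ be its $V_{P_o}$-component.

At points of $C$, the $V_{P_A}$-component of $z^{A^+}$ has the form $q_A\cdot\sigma_A$. The map $(q,\sigma)\mapsto(q\cdot\sigma,\sigma)$ is a closed embedding of $(\mathbb H/\pm1)\times\Sigma_A$ in $V_{P_A}\times\Sigma_A$. So this form persists on $\overline C$ and determines $\pm q_A$ continuously. The resulting map is a left inverse of $\varphi_T$ modulo signs. It is a right inverse on $C$, and hence everywhere near $w$.

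*Step 2: transition maps.* Take a second chart, with tree $T'$, and work near a point of the overlap. The function $b$ still refers to $T$, and we set $b(o)=o$. For $A\in T'$, the analytic function $z^{b(A)}|_A$ represents $\xi_A$. Therefore
$$z^{b(A)}|_A=k_A\cdot z'^A\qquad\text{for some }k_A\in\mathbb H^*.$$
The map $\mathbb H^*\times\Sigma'_A\to V_{P'_A}$ is a local analytic isomorphism. So $k_A$ and $\sigma'_A$ are locally analytic functions of $(\sigma,q)$. Also $\sigma_o'$ is linear in $x$. With $k_o=1$, formula (4) gives
$$q'_A=\pm\,k_{A^+}^{-1}\,Q_{b(A^+),b(A)}\,k_A .\tag{5}$$

Thus the transition map has an analytic local lift, and by symmetry so does its inverse. The composite of the two lifts is a sign change at each point where all $q_B\neq0$. That set is dense and is connected in any small ball, so the sign change is constant. The lifts are therefore local analytic isomorphisms.

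The action of $Sp(1)$ is read off from (3), and $\mathfrak S$ permutes the charts. q.e.d.

### 3.3 Extension of the Equations and the Bundles

For $x\in C$, embed $W_I$ in $\mathbb R^{\rm edges}$ by
$$\iota_x(\lambda)=\big((\lambda_i-\lambda_j)/r_{ij}\big)_{i<j}.$$
Let $\mathcal W$ be the bundle of the images and let $E=\mathcal W^*$. Then $F-c$ is a section $s$ of $E$.

**Lemma 3.3.** *The subbundle $\mathcal W$ and the section $s$ extend continuously to $\overline C$, and analytically to $\widehat C$. At $\varphi_T(\sigma,0)$ we have $E=\bigoplus_BW_{P_B}^*$ and*
$$s=\Big(F^{P_o}(\sigma_o)-c_{P_o},\ \big(F^{P_B}(\sigma_B)\big)_{B\in T}\Big).\tag{6}$$

**Proof.** For $\lambda\in W_{P_B}$ put $e(\lambda)=\iota_x(|Q_B|^2\lambda)$. Let $ij$ be an edge and let $b=b(ij)$. Unless $b$ is at or above $B$, we have $\lambda_i=\lambda_j$. If $b$ is at or above $B$, then (4) gives
$$e(\lambda)_{ij}=\frac{|Q_{b,B}|^2\,(\lambda_i-\lambda_j)}{|z^b_i-z^b_j|}.\tag{7}$$
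This is analytic in $(\sigma,q)$, and at $q=0$ it vanishes unless $b=B$. So at $q=0$ the map $e:\bigoplus_B W_{P_B}\to\mathbb R^{\rm edges}$ is block diagonal. It is injective because each $B$ is connected. Furthermore
$$s(e(\lambda))=\sum_{i<j}a_{ij}\,e(\lambda)_{ij}-|Q_B|^2\sum_ic_i\lambda_i\tag{8}$$
is analytic and reduces to (6) at $q=0$.

This proves the assertion on $\widehat C$. The computation did not use slices. By Lemma 3.1, the pair $(\mathcal W,s)$ therefore has a limit along $C$ at every point of $\overline C$, so it extends continuously. q.e.d.

**Lemma 3.4.** *The bundle $L$ extends to a $G$-equivariant orbifold line bundle on $\widehat C$.*

**Proof.** Fix an edge $ij$ and a chart, and let $b=b(ij)$. Then $u_{ij}=\hat Q_b\cdot v_{ij}$, where $v_{ij}$ is the direction of $z^b_j-z^b_i$ and is analytic on the whole chart. Left multiplication by $\hat Q_b^{-1}$ identifies $u_{ij}^*\mathcal O(1)$ with $v_{ij}^*\mathcal O(1)$. The latter bundle is the extension over this chart.

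In a second chart, let $b'$ be the lowest vertex containing $ij$. By (5),
$$Q'^{\,-1}_{b'}Q_b=\pm k_{b'}^{-1}Q_{b(b'),b}.$$
This quaternion is analytic. It does not vanish, since it carries $z^b_j-z^b_i$ to $z'^{b'}_j-z'^{b'}_i\ne0$. Its normalization is the required transition map. The cocycle conditions hold by density.

In these identifications, $Sp(1)$ acts trivially on $v_{ij}^*\mathcal O(1)$ when $b\neq o$, and in the usual way when $b=o$. The group $\mathfrak S$ permutes the factors. q.e.d.

Over $C$ we have $TC\oplus E=W_I\otimes\mathbb H$, with $E$ as the real part. For any Euclidean space $W$, left multiplication by $\mathbf i$ makes $W\otimes\mathbb H=W\otimes(\mathbb C\oplus\mathbb C\mathbf j)$ a complex vector space. The group $O(W)$ acts through the special unitary group, so it lifts canonically to the spin group. The rotation action of $Sp(1)$ lifts uniquely. As a graded $\mathbb T\times O(W)$-module, the spinor space is
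$$\Delta(W)=\textstyle\bigwedge^*(W_{\mathbb C})\otimes\bigwedge^*(y^2W_{\mathbb C})\otimes y^{-\dim W}.\tag{9}$$
These choices are compatible with orthogonal sums.

**Lemma 3.5.** *The orientation, the spin structure and the lifted $G$-action extend uniquely to $T\widehat C\oplus E$. The orientation of $E$ also extends.*

**Proof.** In a chart, the complement of $C$ is a union of coordinate subspaces of codimension four. Removing it changes neither $\pi_0$ nor $\pi_1$ of the frame bundle over any open set. So orientations, spin structures and isomorphisms between spin structures all extend uniquely. Apply this to the charts, the transition maps and the group action. q.e.d.

We denote the resulting spinor bundle by $\Delta=\Delta^+\oplus\Delta^-$.

## 4. The Compactified Phase Space

Define $\widehat M=s^{-1}(0)\subset\overline C$. This definition involves no choices. We show that $\widehat M$ is compact and generically smooth, then extend $\omega$, and finally define the index.

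### 4.1 Compactness and Smoothness

**Theorem 4.1.** *Assume (N).*

1. *$\widehat M\subset\widehat C$, and the tree of each point of $\widehat M$ consists of scaling clusters.*
2. *If (W) holds, then $\widehat M$ is compact.*
3. *If (W) and (R) hold, then $\widehat M$ is a closed analytic orbifold of dimension $2n-2$. Near a point with tree $T$ it has the form $\mathbb R^{2n-2-4|T|}\times(\mathbb H/\pm1)^T$, and $M$ is the dense open set where no quaternion coordinate vanishes.*

**Proof.** (1) By (6), each screen $\sigma_B$ of a point of $\widehat M$ is a zero of $F^{P_B}$. Going up the tree, we find that each $P_B$ is admissible and each $B\in T$ is scaling. By (N), the screens are not collinear.

(2) The set $\widehat M$ is closed in $\overline C$, so it suffices to bound $x=\sigma_o$. This configuration solves one of the finitely many systems $F^P=c_P$. Suppose that one of them has an unbounded sequence of solutions. Pass to a subsequence along which every mutual distance is bounded or tends to infinity. Let $A$ be the set of centers at bounded distance from a given one. Then $A\neq I$. In the sum of the equations for the parts contained in $A$, the internal terms cancel and the others tend to zero. Hence $c_A=0$, contrary to (W).

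(3) Work in a chart centered at a point of $\widehat M$. The map $F^{P_B}$ is rotation invariant and homogeneous, so at a zero its derivative vanishes along the $\mathbb H^*$-orbit. By (R), its restriction to $\Sigma_B$ is a submersion there. By (6), the derivative of $s$ in the $\sigma$-variables alone is then onto. The implicit function theorem makes the $q_B$ part of a coordinate system on $s^{-1}(0)$. The remaining coordinates are functions of $\sigma$, so they are fixed by the sign changes. q.e.d.

**Example 4.2.** Let $n=3$ and $a=\alpha$. Suppose that $\alpha_{12},\alpha_{23},\alpha_{31}$ are positive and satisfy the strict triangle inequalities. The zeros of $F$ are the triangles whose sides are proportional to these numbers. So $\widehat M\setminus M$ is a single point, with neighborhood $\mathbb H/\pm1$. This is the one-point compactification of [MPS1, §2.3].

### 4.2 Extension of the Two-Form

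The directions $u_{ij}$ have no limits at the boundary, and in general $\omega$ does not extend to $\widehat C$. On $\widehat M$, the equations cancel its singularity.

**Proposition 4.3.** *Assume (N), (W), (R) and $a=\alpha$. Then the connection on $L$, the form $\omega$ and the function $J$ extend analytically to $\widehat M$. In particular, the integral $\int_M e^{2\nu J_3}\omega^{n-1}$ converges absolutely for every $\nu$.*

**Proof.** Choose analytic unit sections $h_{ij}$ of $v_{ij}^*\mathcal O(1)$, and write $b=b(ij)$. In the sections $\hat Q_bh_{ij}$, the connection form of $L$ is
$$\sum_{i<j}\alpha_{ij}\langle\mathbf i,\bar h_{ij}\,dh_{ij}\rangle+\sum_{i<j}\alpha_{ij}\langle u_{ij},\,d\hat Q_b\,\hat Q_b^{-1}\rangle .$$
The first sum is analytic. Put $\theta_B=\operatorname{Im}(\bar q_B\,dq_B)/|q_B|^2$. By the Leibniz rule, $d\hat Q_b\,\hat Q_b^{-1}=\sum\hat Q_B\cdot\theta_B$, summed over the $B\in T$ containing $ij$. So the second sum equals
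$$\sum_{B\in T}\langle\mu_B,\theta_B\rangle,\qquad \mu_B=\hat Q_B^{-1}\cdot\sum_{i<j\text{ in }B}\alpha_{ij}u_{ij}.$$
By antisymmetry,
$$\sum_{i<j\text{ in }B}\alpha_{ij}u_{ij}=-\sum_{i\in B}(x|_B)_i\sum_{j\in B}\frac{\alpha_{ij}}{r_{ij}}.$$
On $M$, equations (1) and (4) therefore give
$$\mu_B=-\sum_{i\in B}z^B_i\Big(|Q_B|^2c_i-\sum_{j\notin B}\alpha_{ij}\frac{|Q_B|^2}{r_{ij}}\Big).$$
For $i\in B$ and $j\notin B$, the vertex $b(ij)$ is strictly above $B$. As in (7), each term in the bracket is then $|q_B|^2$ times an analytic function. Hence $\langle\mu_B,\theta_B\rangle$ is analytic on $\widehat M$. Finally, $J=-\frac12\sum c_ix_i$ on $M$, and $x$ is analytic. q.e.d.

### 4.3 The Index

For identical centers we cannot count on (R), so we define the index without it. Assume (N) and (W), and choose invariant metrics. At $p\in T_w\widehat C$, Clifford multiplication by $(p,s(w))$ is a map $\Delta^+\otimes L\to\Delta^-\otimes L$. It is invertible outside the compact set $\widehat M\subset T\widehat C$, so it defines a compactly supported class
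$$\kappa\in K_G(T\widehat C).$$
For $g\in\mathfrak S$ and $y\in\mathbb T$, let $\mathcal I(g,y)$ be the character of $\operatorname{ind}\kappa$. It is a Laurent polynomial in $y$ with integer coefficients. The properties of the orbifold index that we use are listed in §5.1.

**Proposition 4.4.** *If (R) also holds, then $\widehat M$ is a spin orbifold, and $\mathcal I$ is the equivariant index of its Dirac operator twisted by $L$.*

**Proof.** The derivative $ds$ identifies the normal bundle of $\widehat M$ with the oriented bundle $E$. So $T\widehat C\oplus E$ restricts to $T\widehat M\oplus E_{\mathbb C}$. The second summand has a special unitary structure. Thus $T\widehat M$ inherits a spin structure, whose spinor bundle satisfies $\Delta=\Delta_{\widehat M}\otimes\bigwedge^*E_{\mathbb C}$. In a tubular neighborhood, $\kappa$ is the product of the twisted Dirac symbol with the Thom class of $E_{\mathbb C}$. So $\kappa$ is the push-forward of the Dirac symbol and has the same index. q.e.d.

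Since $\widehat M\setminus M$ has codimension four, spinors with compact support in $M$ are dense in the Sobolev space $H^1(\widehat M)$. For a metric restricted from $\widehat M$, the Dirac operator on $M$ is therefore essentially self-adjoint, and $\mathcal I$ is its $L^2$-index.

## 5. The Manschot–Pioline–Sen Conjecture

We now compute $\mathcal I$ by localization with respect to $\mathbb T$. The formula is recalled in §5.1. In §5.2 we show that each fixed locus is a product and evaluate the factors. They are assembled in §5.3.

### 5.1 Review of the Localization Formula

By means of frame bundles, all our orbifolds are quotients of manifolds by locally free actions of compact Lie groups. For such an orbifold $X$ there is an index map $\operatorname{ind}:K_G(TX)\to R(G)$ on compactly supported $K$-theory ([A], [K], [V]). As for manifolds [AS], it is compatible with open inclusions and with external products. For a closed embedding $j$ with normal bundle $N$, we have $\operatorname{ind}\circ j_!=\operatorname{ind}$, and $j^*j_!$ is multiplication by $\lambda_{-1}(N_{\mathbb C})$. The Bott class on $T\mathbb R^d$, given by Clifford multiplication by $z+\mathbf ip$, has index $1$.

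The next lemma is the theorem of Atiyah and Segal [ASe], whose argument applies to orbifolds. In our application $\mathbb T$ acts on the charts at its fixed points, so all weights are integers.

**Lemma 5.1.** *Let $j:X^{\mathbb T}\to X$ be the fixed suborbifold, with normal bundle $N$. For $\kappa\in K_{\mathbb T\times\mathfrak S}(TX)$,*
$$\operatorname{ind}\kappa=\operatorname{ind}\frac{j^*\kappa}{\lambda_{-1}(N_{\mathbb C})}\quad\text{in }R(\mathfrak S)\otimes\mathbb Q(y).$$

**Proof.** We may assume that $X$ is the interior of a compact invariant orbifold with boundary. The $\mathfrak S$-equivariant rational $K$-theory of the closure of $X^{\mathbb T}$ is then a finite-dimensional algebra. The class $\lambda_{-1}(N_{\mathbb C})$ is a Laurent polynomial in $y$ over this algebra, with invertible leading coefficient. So it becomes invertible over $\mathbb Q(y)$.

The circle acts on $TX\setminus TX^{\mathbb T}$ with finite stabilizers, so the equivariant $K$-theory of this set is torsion over $\mathbb Z[y^{\pm1}]$. Hence $j^*$ is an isomorphism over $\mathbb Q(y)$, and $\kappa=j_!\big(j^*\kappa/\lambda_{-1}(N_{\mathbb C})\big)$. q.e.d.

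### 5.2 Fixed Loci

Assume (N) and (W) from now on. We begin with one totally collapsed cluster.

Let $B$ be a scaling cluster. Apply §3 to the centers in $B$ alone, with $c=0$, and call the resulting orbifold $\widehat C(B)$. Let $\mathfrak S_B$ be the group of type-preserving permutations of $B$. Let $D_B\subset\widehat C(B)$ be the locus $x=0$, which is given in the charts by $q_B=0$. Denote its normal bundle by $N_B$.

The zero set $Z_B$ of $s$ on $D_B$ is the compactified space of shapes of scaling solutions. It is compact by Lemma 3.3 and Theorem 4.1(1), and it is nonempty because $B$ is scaling. So the symbol of §4.3 restricts to a compactly supported class $\kappa_B$ on $TD_B$. For $g\in\mathfrak S_B$ define
$$H_B(g,y)=\Big(\operatorname{ind}\frac{\kappa_B}{\lambda_{-1}(N_{B,\mathbb C})}\Big)(g,y).$$
It depends only on the restrictions of $a$ and $\alpha$ to $B$.

**Proposition 5.2.** *There are a rank two bundle $U$ on $D_B$ and a class $\kappa_B'\in K_{\mathfrak S_B}(TD_B)$ such that*
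$$H_B=\operatorname{ind}\frac{\kappa'_B}{y+y^{-1}-U}=\sum_{m\ge0}y^{m+1}\operatorname{ind}\big(\kappa'_B\otimes\operatorname{Sym}^mU\big),\tag{10}$$
*the last expression being the expansion at $y=0$. In particular, $H_B(g,y)$ is a rational function of $y+y^{-1}$ that vanishes at infinity.*

**Proof.** By Proposition 3.2, $Sp(1)$ acts trivially on $TD_B$, and it acts on the fiber $\mathbb H$ of $N_B$ by left multiplication. It also acts trivially on $E$ and $L$ along $D_B$.

Put $U=\operatorname{Hom}_{Sp(1)}(\mathbb C^2,N_{B,\mathbb C})$, so that $N_{B,\mathbb C}=\mathbb C^2\otimes U$. The orthogonal maps of $\mathbb H$ that commute with left multiplications are the right multiplications by unit quaternions. So $U$ has structure group $Sp(1)$, and $N_B$ has a spin structure whose half-spinor bundles are $\mathbb C^2$ and $U$. Orient $N_B$ so that $\mathbb C^2$ is the positive one.

The complementary summand $TD_B\oplus E$ inherits an orientation and a spin structure. Since $Sp(1)$ is connected and acts trivially on this summand, it acts trivially on its spinors. Let $\kappa'_B$ be Clifford multiplication by $(p,s)$ on these spinors, twisted by $L$. With $t=y+y^{-1}$ we get
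$$\kappa_B=(t-U)\,\kappa'_B,\qquad \lambda_{-1}(N_{B,\mathbb C})=(1-yU+y^2)(1-y^{-1}U+y^{-2})=(t-U)^2 .$$
This proves the first equality in (10). The second follows from $(1-yU+y^2)^{-1}=\sum_m y^m\operatorname{Sym}^mU$.

On a compact neighborhood of $Z_B$, the class $U$ lies in a finite-dimensional algebra. Its resolvent $(t-U)^{-1}$ is therefore rational in $t$ and vanishes at $t=\infty$. q.e.d.

In Example 4.2, $Z_B$ is one point with isotropy group $\pm1$, and the nontrivial element acts on $U$ by $-1$. So $H_B=\pm\frac12\big(\frac1{t-2}\pm\frac1{t+2}\big)$. This is $\pm(y+y^{-1})/(y-y^{-1})^2$ or $\pm2/(y-y^{-1})^2$, in agreement with the known three-center corrections [MPS1].

We turn to the general fixed locus. By Proposition 3.2, a point of $\widehat C$ is fixed by $\mathbb T$ exactly when $\sigma_o$ lies on the axis. In a chart centered at such a point, the fixed set is cut out by requiring $\sigma_o$ to be on the axis and $q_B=0$ for the children $B$ of $o$. Hence $\widehat C^{\,\mathbb T}$ is the disjoint union of the open and closed pieces
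$$Y_P=C_P^{\rm ax}\times\prod_{B\in P,\ |B|\ge2}D_B,$$
where $P$ runs over the partitions of $I$ into singletons and clusters. By Theorem 4.1(1), $Y_P$ meets $\widehat M$ only if $P$ is admissible.

**Lemma 5.3.** *Let $P$ be admissible. The zero set of $F^P-c_P$ in $C_P^{\rm ax}$ is compact. On $Y_P$, the class $j^*\kappa/\lambda_{-1}(N_{\mathbb C})$ is the external product of the classes $\kappa_B/\lambda_{-1}(N_{B,\mathbb C})$ with the corresponding class of the merged system along $C_P^{\rm ax}\subset C_P$. This identification is equivariant for $\mathbb T$ and for the stabilizer of $P$ in $\mathfrak S$.*

**Proof.** Use the orthogonal decomposition $W_I=W_P\oplus\bigoplus_BW_B$. By (3), a chart centered on $Y_P$ is the product of an open subset of $C_P$ with charts of the $\widehat C(B)$. The frame $e$ is the union of the frames of the factors. The spin structures agree where all $q$'s are nonzero, since (9) is compatible with orthogonal sums. By Lemma 3.5 they agree everywhere. All these identifications extend the same linear decomposition, so they are independent of the chart and are equivariant.

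Along $Y_P$ we have $q_B=0$ for the clusters $B\in P$, and $x=\sigma_o$. For $\lambda\in W_P$, formulas (7) and (8) give $F^P(\sigma_o)-c_P$. Suppose instead that $\lambda$ belongs to a vertex at or below a cluster $B\in P$. Then the terms of (8) that involve $c$, or an edge leaving $B$, contain the factor $|q_B|^2$ and vanish. What remains is the section of the subsystem $B$. Thus $s|_{Y_P}$ is the direct sum of the sections of the factors.

Likewise, the edges between different parts give the line bundle of the merged system, and the edges inside $B$ give the line bundle of $B$. So the symbol is a product. Its zero set is the compact set $\widehat M\cap Y_P$. Since the $Z_B$ are nonempty, the zero set in the first factor is compact too. q.e.d.

**Lemma 5.4.** *Let $P'$ be an admissible partition preserved by $g\in\mathfrak S$. Consider the index of the factor on $C_{P'}^{\rm ax}$ in Lemma 5.3, evaluated at $(g,y)$.*

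1. *If $g$ moves some cluster of $P'$, it is zero.*
2. *Otherwise, let $P$ be obtained from $P'$ by grouping the singletons into cycles of $g$, of lengths $m_1,m_2,\dots$. Then it equals*
$$K_P(y)\prod_k\frac{y-y^{-1}}{y^{m_k}-y^{-m_k}} .$$

**Proof.** Write $W=W_{P'}$. The complexified normal bundle is the constant representation $y^2W_{\mathbb C}\oplus y^{-2}W_{\mathbb C}$. Together with the last two factors of (9), it contributes
$$\frac{y^{-\dim W}\det(1-y^2g)}{\det(1-y^2g)\det(1-y^{-2}g)}=\frac1{\det_W(y-y^{-1}g)} .\tag{11}$$
What remains is Clifford multiplication by $s+\mathbf ip$ on $\bigwedge^*W_{\mathbb C}\otimes L$.

Apply the fixed point theorem of [ASe] to $g$ acting on the manifold $C_{P'}^{\rm ax}$. On the $g$-fixed set, the exterior algebra of the complement of $W^g$ cancels the denominator. We are left with the same symbol for $W^g$.

If $gB\ne B$ for a cluster $B\in P'$, choose an edge $ij$ in $B$. The centers $j$ and $gj$ have the same type, so $i\in B$ and $gj\in gB$ are adjacent. Hence $z_B\neq z_{gB}$ throughout $C_{P'}^{\rm ax}$, and $g$ has no fixed point. This proves (1).

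In case (2) we have $W^g=W_P$. There are no edges within a cycle, so the $g$-fixed set is $C_P^{\rm ax}$, and $s$ restricts to $F^P-c_P$. On a chamber $\mathfrak c$, the symbol is the pull-back of the Bott class by $(z,p)\mapsto s(z)+\mathbf ip$. Its index is $\deg(s,\mathfrak c)$.

The circle acts on $L$ over $\mathfrak c$ by the power of $y$ in (2). The element $g$ acts trivially on $L$, since it permutes equal tensor factors. Finally,
$$\det\nolimits_W(y-y^{-1}g)=(y-y^{-1})^{|P|-1}\prod_k\frac{y^{m_k}-y^{-m_k}}{y-y^{-1}} .$$
Substituting this in (11) proves (2). q.e.d.

### 5.3 The Proof of the Conjecture

For a set $B$ that is a single cycle of $g$, of length $m$, put
$$H_B(g,y)=\frac{y-y^{-1}}{y^m-y^{-m}}.$$
Such a set contains no edge, so there is no conflict with the earlier definition. For a singleton, $H_B=1$.

**Theorem 5.5.** *Assume (N) and (W). For every $g\in\mathfrak S$,*
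$$\mathcal I(g,y)=\sum_PK_P(y)\prod_{B\in P}H_B(g|_B,y),\tag{12}$$
*where $P$ runs over the partitions of $I$ in which each part is a cycle of $g$ or a $g$-invariant scaling cluster. For a scaling cluster, $H_B$ is given by (10). It is independent of $c$, invariant under $y\mapsto y^{-1}$, and zero at $y=\infty$.*

**Proof.** Apply Lemma 5.1 to $\kappa$. The group $\mathfrak S$ permutes the pieces $Y_{P'}$, so only the admissible $P'$ with $gP'=P'$ contribute to the trace of $g$. By Lemma 5.3, each contribution is a product. By Lemma 5.4, it vanishes unless $g$ preserves every cluster of $P'$. In that case it is the term of (12) for the partition $P$ of Lemma 5.4(2). The correspondence $P'\mapsto P$ is a bijection onto the partitions in (12). The properties of $H_B$ are those of Proposition 5.2. q.e.d.

**Theorem 5.6.** *Conjecture 2.3 holds. Moreover, the functions $H_B$ are the ones produced by the recursive rule of Manschot, Pioline and Sen.*

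**Proof.** By Lemma 2.2(1), generic $(a,c)$ satisfy (N), (W) and (R). Theorem 4.1, Lemma 3.4 and Proposition 4.4 give the compactification and identify its Dirac index with $\mathcal I(1,y)$. Theorem 5.5 with $g=1$ gives the formula, where we put $H_B=0$ if $|B|\ge2$ and $B$ is not a scaling cluster.

Now apply (12) to a cluster $B$ alone, with any $c$ satisfying (W) for $B$. We find that
$$H_B+\sum_{P\text{ a partition of }B,\ |P|\ge2}K_P\prod_{A\in P}H_A$$
is a Laurent polynomial. Given the $H_A$ for smaller $A$, this determines $H_B$ up to a Laurent polynomial. A Laurent polynomial vanishing at both $0$ and $\infty$ is zero. So $H_B$ is the unique symmetric correction that vanishes at infinity, which is the rule of [MPS1]. q.e.d.

**Remark 5.7.** For identical centers, (12) gives the form of the formula used in [MPS1, §1]. Attach a single-center index $\Omega^S_\tau(y)$ to each type $\tau$. Let $\Omega^S(g,y)$ be the product of the factors $\Omega_\tau^S(y^m)$ over the cycles of $g$, where $\tau$ is the type of the cycle and $m$ is its length. Put $\epsilon(B)=(-1)^{|B|-1+\sum_{i<j\text{ in }B}\alpha_{ij}}$, and define $\epsilon(P)$ in the same way for a merged system. Then $\epsilon(I)=\epsilon(P)\prod_{B\in P}\epsilon(B)$. The index with statistics is
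$$\Omega=\frac{\epsilon(I)}{|\mathfrak S|}\sum_{g\in\mathfrak S}\operatorname{sgn}(g)\,\mathcal I(g,y)\,\Omega^S(g,y).$$

Define $\overline\Omega(B)$ by the same expression, with $B,\mathfrak S_B,H_B$ in place of $I,\mathfrak S,\mathcal I$. Here $H_B(g,y)=0$ if $B$ is neither a scaling cluster nor a cycle of $g$. The stabilizer of $P$ in $\mathfrak S$ has order $|\operatorname{Aut}P|\prod_B|\mathfrak S_B|$, where $\operatorname{Aut}P$ permutes the parts of equal composition. So (12) becomes
$$\Omega=\sum_{P\bmod\mathfrak S}\frac{\epsilon(P)K_P(y)}{|\operatorname{Aut}P|}\prod_{B\in P}\overline\Omega(B).$$
If $B$ consists of $m$ centers of type $\tau$, then
$$\overline\Omega(B)=\frac1m\,\frac{y-y^{-1}}{y^m-y^{-m}}\,\Omega^S_\tau(y^m),$$
which is the corresponding term of the rational index of [MPS1]. If $B$ is scaling, the coefficients of $\overline\Omega(B)$ are symmetric and vanish at infinity.

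Suppose the multiplicities of the types in $B$ are coprime. Then some $c$ that is constant on types satisfies (W) for $B$, and the recursion in Theorem 5.6 again determines $H_B$. This applies to every scaling cluster in the situation of Lemma 2.2(2). On the other hand, (N) fails whenever $I$ contains two disjoint scaling clusters of the same composition. Our results do not cover that case.

**Remark 5.8.** In supergravity one keeps only those components of $M$ on which the space-time metric is regular [MPS1, §2.1]. Under (R), the components of $M$ and of $\widehat M$ correspond bijectively. The proof applies to any union of them: one keeps the collinear solutions and the components of the $Z_B$ whose products lie in that union. Proposition 5.2 holds for each component of $Z_B$ separately. So, for distinguishable centers, the scaling contributions are still symmetric and vanish at infinity.
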